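\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Realization of the Nonanticipative Rate Distortion Function over Gaussian Channels and Optimality of Linear Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector Gauss--Markov source is filtered with zero delay across a vector Gaussian channel with feedback, which is used $\ell$ times per source sample. Three costs are compared: the lower bound given by the nonanticipative Rate Distortion Function (RDF), the optimum over all codes, and the optimum over linear codes. It is shown that in the long run either all three are equal or all three are different. They are equal exactly when the rates of the source modes and the capacities of the channel modes satisfy Horn's inequalities for a sum of $\ell$ symmetric matrices. For a scalar channel this means that at most $\ell$ source modes are active. On a finite horizon, for any Gaussian source and for perfect, noisy or absent feedback, a linear code is shown to be optimal if and only if it attains the nonanticipative bound. Examples illustrate the conditions.
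\end{abstract}

\section{Introduction}

The nonanticipative RDF of Gorbunov and Pinsker \cite{GP} is Shannon's RDF with the reconstruction forbidden to use future source symbols. Charalambous, Stavrou and Ahmed \cite{CSA} turned it into a method of filter design. One computes the optimal reconstruction kernel and realizes it, without delay, by an encoder, a channel and a decoder. If the rate of the kernel equals the capacity of the channel, no filter can do better. For a Gaussian source their realization is linear, its decoder is a Kalman filter, and the power in each subchannel is tuned to the source.

When the channel is given in advance, two questions arise. Can any zero-delay code realize the nonanticipative RDF over it? Is the best linear design optimal among all designs? The questions are distinct, since a linear code might be optimal while the bound is loose.

For a scalar Gauss--Markov source and a scalar channel with feedback, both answers are yes \cite{BB,TSM}. For a memoryless vector source, the best linear code and its relation to Shannon's bound are studied in \cite{Pilc,LP}; see \cite{GRV} for source--channel matching in general. Nonlinear maps that beat linear ones have been found numerically for particular parameters \cite{Akyol}. The vector nonanticipative RDF is given by a convex program \cite{TKPM,Tanaka}, and it is approached over noiseless links by entropy-coded quantizers \cite{SOC}. Over vector Gaussian channels with feedback, \cite{HSKH} and \cite{JLHC} give conditions under which linear codes keep the error bounded, the latter by majorization. They do not determine the optimal distortion over nonlinear codes. Closest in spirit is the work of Lu and Li \cite{LL}, who determined when affine strategies are optimal in Witsenhausen's counterexample, a scalar problem with one channel use. The single-use case of Theorem~\ref{thm:finite} below is a statement of that type. Our contribution is the dynamic problem.

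This paper answers both questions. It establishes the following.
\begin{description}
\item[(1)] The stationary nonanticipative RDF can be realized with zero delay if and only if an explicit spectral condition holds, and then a linear code realizes it.
\item[(2)] When the condition fails, the bound, the optimal cost and the optimal linear cost are separated by gaps that do not vanish as the horizon grows.
\item[(3)] On a finite horizon, with any Gaussian source and any linear feedback, a linear code is optimal only if it attains the nonanticipative bound.
\end{description}
We first describe the two mechanisms behind these results.

\subsection{Linear Filters and Rare Events}
A linear code treats a very large source value just as it treats a typical one. A nonlinear code can announce the large value by a pulse which the decoder detects almost without error. Spending resources on a rare event in this way is the idea of flash signaling \cite{Verdu} and of low-resolution quantization \cite{MN}. Because Gaussian systems are homogeneous, the absence of a profitable pulse is a matrix inequality. We show that these inequalities, taken over all times, are the optimality conditions of the nonanticipative RDF.

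\subsection{Nonanticipative Rate Distortion Theory and Rigidity}
A code that nearly attains the bound must have nearly Gaussian channel outputs and nearly Gaussian posterior laws. In the limit this forces each channel use to act linearly on the estimation error. Each use therefore multiplies a square root of the error covariance by a matrix with prescribed singular values. Which products can arise is a classical problem of matrix theory.

Section~\ref{sec:form} formulates the problem and states the theorems. Section~\ref{sec:exist} shows when a realization can exist, and Section~\ref{sec:lin} treats the optimality of linear codes. Section~\ref{sec:real} constructs the realization, and Section~\ref{sec:ex} gives examples.

\section{Formulation of Zero-Delay Filtering over Gaussian Channels}\label{sec:form}

We write $X^t=(X_1,\dots,X_t)$ and $\|x\|_Q^2=x^\top Qx$. Logarithms are natural.

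\subsection{Codes and the Nonanticipative Bound}
For $t=1,\dots,T$, the source, the channel and the feedback signal are
\begin{equation}
X_t=A_tX_{t-1}+W_t,\qquad Y_t=U_t+Z_t\in\mathbb R^d,\qquad F_t=\Phi_tY^t+Z_t',
\end{equation}
with $X_0=0$. The noises are independent centered Gaussian vectors, with $\Cov W_t=V_t\succeq0$ and $\Cov Z_t=N\succ0$. The dimension of $X_t$ may vary, and $\Cov X_t\succ0$. By stacking innovations, every Gaussian source can be put in this form, including a partially observed one. The noise $Z'_t$ may be degenerate, so both perfect feedback ($F_t=Y_t$) and no feedback ($F_t=0$) are included.

\begin{definition}
A code consists of measurable maps $U_t=f_t(X^t,F^{t-1})$ and $\hat X_t=g_t(Y^t)$. Given weights $Q_t\succeq0$ and a price $\lambda>0$ for power, its cost is
\[
\sum_{t=1}^T\E\big[\|X_t-\hat X_t\|^2_{Q_t}+\lambda\|U_t\|^2\big].
\]
The code is linear if each $f_t$ is linear and $\hat X_t=\E[X_t|Y^t]$.
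\end{definition}

Randomization cannot lower the infimum of the cost. A linear encoder picks the entries of $U_t$ in the space $\cE_t$ spanned by the entries of $X^t$ and $F^{t-1}$. This space does not depend on the code, because the encoder can subtract its own inputs from the feedback. The cost is continuous and coercive in $(U_t)$, so a best linear code exists.

Put $C(K)=\frac12\log\det(I+N^{-1}K)$.

\begin{definition}\label{def:bound}
The nonanticipative bound is the infimum of $\sum_t(\E\|X_t-\hat X_t\|^2_{Q_t}+\lambda\tr K'_t)$ over matrices $K'_t\succeq0$, nonanticipative kernels $P(db_t|b^{t-1},x^t)$ on Polish spaces with $I(X^t;B_t|B^{t-1})\le C(K'_t)$, and estimates $\hat X_t$ which are functions of $B^t$.
\end{definition}

Every code is admissible here, with $B_t=Y_t$ and $K_t'=\E[U_tU_t^\top]$.

\subsection{Stationary Sources}
\begin{assumption}\label{ass}
Feedback is perfect, and the horizon consists of $n$ periods of $\ell$ channel uses. At the first use of each period $(A_t,V_t)=(A,V)$, where $A\in\mathbb R^{m\times m}$ and $V\succ0$. At the other uses $(A_t,V_t)=(I,0)$. The weight $Q_t$ is $I$ at the last use of each period and $0$ otherwise.
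\end{assumption}

The matrix $A$ may be unstable. Any positive definite weight reduces to $I$ by a change of coordinates. Let $J_n^{opt}$ and $J_n^{lin}$ be the infimal costs per period over all codes and over linear codes. Define
\begin{equation}\label{eq:sdp}
J^{na}=\min\Big\{\tr\Sigma+\ell\lambda\tr K:\ K\succeq0,\ \ 0\prec\Sigma\preceq\Pi=A\Sigma A^\top+V,\ \ \tfrac12\log\frac{\det\Pi}{\det\Sigma}\le\ell C(K)\Big\}.
\end{equation}
The minimum of $\frac12\log(\det\Pi/\det\Sigma)$ over such $\Sigma$ with $\tr\Sigma\le D$ is the stationary nonanticipative RDF $R^{na}(D)$ \cite{TKPM,Tanaka}. Thus the last constraint says that $R^{na}(D)$ is at most the capacity per period.

The program is convex \cite{TKPM} and strictly feasible, and its minimum is attained. Fix a minimizer $(\Sigma_*,K_*)$, let $\Pi_*=A\Sigma_*A^\top+V$, and let $S_*=K_*+N$. The Karush--Kuhn--Tucker conditions give $\theta_*\ge0$ and $\Gamma_*\succeq0$ such that, with $M_*=\theta_*\Pi_*^{-1}-\Gamma_*$,
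\begin{gather}
\theta_*\Sigma_*^{-1}-\Gamma_*=I+A^\top M_*A,\qquad \Gamma_*(\Pi_*-\Sigma_*)=0,\label{eq:k1}\\
\lambda I-\theta_*S_*^{-1}\succeq0,\qquad(\lambda I-\theta_*S_*^{-1})K_*=0.\label{eq:k2}
\end{gather}
If $\theta_*$ were $0$, then \eqref{eq:k1} would give $\tr\Sigma_*=\tr\Gamma_*(A\Sigma_*A^\top-\Sigma_*)\le0$. So $\theta_*>0$ and the rate constraint is tight. By \eqref{eq:k2}, $K_*$ is a water-filling input and commutes with $N$.

For $P\succeq P'\succ0$, take half the logarithm of each eigenvalue of $P'^{-1}P$, and let $\rho(P,P')$ be the decreasing list of the positive values. The rates of the active source modes and the capacities of the active channel modes are
\[
\mathbf r=\rho(\Pi_*,\Sigma_*),\qquad\mathbf c=\rho(S_*,N).
\]

\begin{definition}
Source and channel are matched if there is a chain $\Pi_*=P_0\succeq P_1\succeq\dots\succeq P_\ell=\Sigma_*$ with $\rho(P_{j-1},P_j)=\mathbf c$ for every $j$.
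\end{definition}

For $\ell=1$ this reads $\mathbf r=\mathbf c$. In general it is a finite system of linear inequalities in $(\mathbf r,\mathbf c)$; see Proposition~\ref{prop:horn}.

\begin{theorem}[Realization]\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item If source and channel are matched, then $J_n^{opt}$ and $J_n^{lin}$ both converge to $J^{na}$. A linear code with gains of period $\ell$ attains this limit.
\item Otherwise there is $\delta>0$ such that, for all large $n$,
\[
J^{na}+\delta\le J_n^{opt}\le J_n^{lin}-\delta .
\]
\end{enumerate}
\end{theorem}

\subsection{Linear Codes on a Finite Horizon}
For a linear code let $e_t=X_t-\E[X_t|Y^{t-1}]$ and $e_t^+=X_t-\E[X_t|Y^t]$, with covariances $\Pi_t$ and $\Sigma_t$. Both are positive definite, since $I(X_t;Y^t)<\infty$. We call the code an \emph{innovation code} if $U_t=G_te_t$ for all $t$. To a triple $(\Pi,\Theta,G)$ with $\Pi\succ0$ and $\Theta\succeq0$ we attach
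\begin{gather*}
K=G\Pi G^\top,\quad S=K+N,\quad\Lambda=\Pi G^\top S^{-1},\quad\Sigma=(\Pi^{-1}+G^\top N^{-1}G)^{-1},\\
M=\lambda G^\top G+(I-\Lambda G)^\top\Theta(I-\Lambda G).
\end{gather*}
The triples of an innovation code are $(\Pi_t,\Theta_t,G_t)$, where $\Theta_t=Q_t+A_{t+1}^\top M_{t+1}A_{t+1}$ and $M_{T+1}=0$. Suppose that the recursion
\begin{equation}\label{eq:rec}
U_s=G_se_s,\qquad e_s^+=e_s-\Lambda_sY_s,\qquad e_{s+1}=A_{s+1}e_s^++W_{s+1}
\end{equation}
is started at time $t$ from any error $e_t$, Gaussian or not, which is independent of the later noises. Then the remaining cost is
\begin{equation}\label{eq:togo}
\E\|e_t\|^2_{M_t}+\kappa_t,\qquad\kappa_t=\sum_{s\ge t}\big(\tr\Theta_s\Lambda_sN\Lambda_s^\top+\tr M_{s+1}V_{s+1}\big).
\end{equation}

\begin{definition}
A triple is balanced if, for some $\theta>0$,
\begin{gather}
\lambda I-\theta S^{-1}\succeq0,\qquad(\lambda I-\theta S^{-1})K=0,\label{eq:W}\\
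\Gamma:=\theta\Sigma^{-1}-\Theta=\theta\Pi^{-1}-M\succeq0,\qquad\Gamma(\Pi-\Sigma)=0.\label{eq:R}
\end{gather}
\end{definition}

These conditions express water-filling on the channel and reverse water-filling on the source, with a common multiplier.

\begin{theorem}[Linear optimality]\label{thm:finite}
For any source and feedback as in Section~\ref{sec:form}-A, the following properties of a linear code are equivalent.
\begin{enumerate}
\item It is optimal among all codes.
\item Its cost equals the nonanticipative bound.
\item It is an innovation code and all its triples are balanced.
\end{enumerate}
\end{theorem}

Whenever Assumption~\ref{ass} is in force, $b$ denotes a positive constant which does not depend on $n$ and may change from line to line.

\section{Existence of a Zero-Delay Realization}\label{sec:exist}

In this section Assumption~\ref{ass} holds, and $X_k$ is the source sample of period $k$. Fix a code, and let $\cF_k$ be generated by the outputs up to the end of period $k$. We use three expected relative entropies.
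\begin{itemize}
\item $\cD_k^+$ compares the centered conditional law of $X_k$ given $\cF_k$ with $\cN(0,\Sigma_*)$.
\item $\cD_k^-$ compares the centered conditional law of $X_k$ given $\cF_{k-1}$ with $\cN(0,\Pi_*)$.
\item $\cO_k$ compares the law of each output given the earlier outputs with $\cN(0,S_*)$, and is summed over the $\ell$ outputs of period $k$.
\end{itemize}

\begin{lemma}\label{lem:gap}
There is $\eta<1$ with $\cD_{k+1}^-\le\eta\cD_k^+$. If the cost per period satisfies $J\le J^{na}+1$, then for some $n'\in[n-\sqrt n,n]$,
\[
J-J^{na}\ge\frac{2\theta_*(1-\eta)}{n}\sum_{k\le n'}(\cD_k^++\cO_k)-\frac b{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $(1-\eta)\Pi_*\preceq V$. Split the process noise as $W'+\sqrt{1-\eta}\,\zeta$, with independent Gaussian terms and $\zeta\sim\cN(0,\Pi_*)$. The random map $x\mapsto(Ax+W')/\sqrt\eta$ sends $\cN(0,\Sigma_*)$ to $\cN(0,\Pi_*)$ and does not increase relative entropy. For independent vectors, $h(\sqrt\eta\,\xi+\sqrt{1-\eta}\,\zeta)\ge\eta h(\xi)+(1-\eta)h(\zeta)$ \cite{Lieb,DCT}. Hence passing from $\xi$ to $\sqrt\eta\,\xi+\sqrt{1-\eta}\,\zeta$ multiplies the relative entropy to $\cN(0,\Pi_*)$ by at most $\eta$. This proves the first claim.

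Let $\Sigma_k=\E\Cov(X_k|\cF_k)$, and let $\Pi_k=A\Sigma_{k-1}A^\top+V\succeq\Sigma_k$, with $\Sigma_0=0$. Let $I_k=I(X_k;\cF_k|\cF_{k-1})$, and let $U_{k,j}$ be the inputs of period $k$. Expanding the relative entropies gives
\begin{align*}
2I_k&=2\ell C(K_*)+\tr\Pi_*^{-1}(\Pi_k-\Pi_*)-\tr\Sigma_*^{-1}(\Sigma_k-\Sigma_*)+2\cD_k^+-2\cD_k^-,\\
2I_k&\le2\ell C(K_*)+\sum_j\tr S_*^{-1}\big(\E[U_{k,j}U_{k,j}^\top]-K_*\big)-2\cO_k .
\end{align*}
The second line bounds the information in each output by its conditional entropy minus the entropy of the noise. Subtract the two lines and multiply by $\theta_*$. Then use \eqref{eq:k1}, \eqref{eq:k2} and $\tr\Gamma_*(\Pi_k-\Sigma_k)\ge0$ to obtain
\[
\tr\Sigma_k+\lambda\sum_j\E\|U_{k,j}\|^2-J^{na}+\tr M_*(\Pi_{k+1}-\Pi_k)\ge2\theta_*(\cD_k^+-\cD_k^-+\cO_k).
\]
Some $n'\in[n-\sqrt n,n]$ has $\tr\Sigma_{n'}\le(J^{na}+1)\sqrt n$. Sum over $k\le n'$ and apply the first claim. The term $\cD_1^-$ is a constant, and the cost after period $n'$ is nonnegative.
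\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Y=u(X)+Z$ have law $\cN(0,S_*)$, where $Z\sim\cN(0,N)$ is independent of $X$. Suppose that the law of $X$ given $Y=y$ is a nondegenerate Gaussian for almost every $y$. Then $X$ is Gaussian with some covariance $P$, its conditional covariance is a constant $P'$, and $\rho(P,P')=\mathbf c$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X$. The conditional law is
\[
\mu_y(dx)\propto\exp\big(y^\top N^{-1}u(x)-\tfrac12\|u(x)\|^2_{N^{-1}}\big)\mu(dx).
\]
When $\mu_y$ and $\mu_{y'}$ are Gaussian, $(y-y')^\top N^{-1}u(x)$ agrees almost everywhere with a polynomial of degree at most two. Taking $d+1$ affinely independent values of $y$ shows that $u$ does too. The inverse covariance of $\mu_y$ is then an affine function of $y$. It is positive definite for almost every $y\in\mathbb R^d$, so it is constant. Hence $u$ has no quadratic part, say $u(x)=Gx+u_0$.

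The displayed formula now shows that $\mu$ is Gaussian, with $P'^{-1}=P^{-1}+G^\top N^{-1}G$. Since $GPG^\top+N=S_*$, the matrices $P'^{-1}P$ and $N^{-1}S_*$ have the same eigenvalues other than $1$.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $\liminf_nJ_n^{opt}\le J^{na}$, then source and channel are matched.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap} there is a sequence of codes, and in each a period $k$, along which $\cD_k^-+\cD_k^++\cO_k\to0$. Let $X=X_k-\E[X_k|\cF_{k-1}]$, and write $U_j,Y_j$, $1\le j\le\ell$, for the inputs and outputs of this period. Let $\nu_j$ be the conditional law of $(X,U_j)$ given all outputs before $Y_j$. Let $\mu_j$ be the conditional law of $X$ given all outputs up to $Y_j$, and $\mu_0$ its law given $\cF_{k-1}$. These random measures satisfy three relations.
\begin{itemize}
\item The first marginal of $\nu_j$ is $\mu_{j-1}$.
\item Given $(\nu_1,Y_1,\dots,\nu_j)$, the law of $Y_j$ is $q(\nu_j)$, the second marginal of $\nu_j$ convolved with $\cN(0,N)$.
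\item $\mu_j=\mathcal B(\nu_j,Y_j)$, where $\mathcal B$ is Bayes' formula.
\end{itemize}

\emph{Passage to the limit.} Relative entropy to a Gaussian law controls second moments, so those of $X$ and $U_j$ are bounded. Hence the laws of $(\nu_1,Y_1,\dots,\nu_\ell,Y_\ell)$ are tight, for the weak topology on measures. Take a limit point. The Gaussian likelihood is bounded, continuous and positive, so $q$ and $\mathcal B$ are continuous and the three relations survive. By Pinsker's inequality, almost surely in the limit,
\[
\mu_0=\cN(0,\Pi_*),\qquad q(\nu_j)=\cN(0,S_*),\qquad\mu_\ell\text{ is Gaussian with covariance }\Sigma_*.
\]

\emph{Counting entropy.} The process $(\mu_j)$ is a measure-valued martingale. Its entropies are integrable: they are at least $h(\mu_\ell)$ by concavity, and they are bounded above in terms of second moments. Under the law $\nu_j$, with $Y=U+Z$,
\[
h(\mu_{j-1})-\E[h(\mu_j)|\nu_j]=I(X;Y)=C(K_*)-I(U;Y|X).
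\]
The total drop in entropy is $\frac12\log(\det\Pi_*/\det\Sigma_*)=\ell C(K_*)$. So almost surely $I(U;Y|X)=0$ under each $\nu_j$. Distinct inputs give distinct output laws, so $U$ is a function of $X$ under $\nu_j$.

\emph{Backward induction.} We claim that $\mu_j$ is almost surely Gaussian, with a covariance joined to $\Sigma_*$ by a chain of $\ell-j$ steps of type $\mathbf c$. This holds for $j=\ell$. If it holds for $j$, then by Fubini's theorem Lemma~\ref{lem:rigid} applies to almost every $\nu_j$, and gives it for $j-1$. The case $j=0$ is the matching condition.
\end{proof}

\section{Conditions of Optimality for Linear Codes}\label{sec:lin}

\subsection{Necessary Conditions}
Here the source and the feedback are general. Fix a linear code and a time $t$. Write all noises as linear functions of a standard Gaussian vector $\omega$. Keeping the maps of the code fixed, add deterministic offsets to the inputs and estimates at times $s\ge t$, and collect the offsets in a vector $\xi$. Every signal is then linear in $(\omega,\xi)$, and the realized cost is a quadratic form $\mathcal J(\omega,\xi)$.

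\begin{lemma}\label{lem:pulse}
Let $\alpha=a^\top\omega\in\cE_t$ with $\|a\|=1$. Let $\beta(\omega,\xi)$ be a linear function of $Y^t$ which has unit variance when $\xi=0$. If the code is optimal and $\beta(a,\xi)>1$, then $\mathcal J(a,\xi)\ge\mathcal J(a,0)$.
\end{lemma}

\begin{proof}
Choose $\sigma$ with $1<\sigma<\beta(a,\xi)$, and let $r\to\infty$. Modify the code so that the encoder adds its part of $r\xi$ when $\alpha>r$, and the decoder adds its part when it observes $\beta>\sigma r$. Put $p=\mathbb P(\alpha>r)$.

On $\{\alpha\le r\}$ the cost changes only if $\beta(\omega,0)>\sigma r$, and then by $O(r^2+\|\omega\|^2)$. This contributes $O(r^2)\,\mathbb P(\beta(\omega,0)>\sigma r)=o(pr^2)$. Conditionally on $\{\alpha>r\}$, $\omega/r$ converges to $a$ in every $L^k$, so the decoder reacts with conditional probability tending to $1$. The expected cost therefore changes by $pr^2(\mathcal J(a,\xi)-\mathcal J(a,0)+o(1))$.
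\end{proof}

\begin{lemma}\label{lem:nec}
A linear code that is optimal among all codes is an innovation code with balanced triples.
\end{lemma}

\begin{proof}
We prove by backward induction on $t$ that $U_t=G_te_t$, that the triple at time $t$ is balanced, and that
\begin{equation}\label{eq:S}
\lambda G_t=\Lambda_t^\top\Theta_t(I-\Lambda_tG_t).
\end{equation}
Assume this for all later times, so that $\Theta_t$ is defined, and drop the index $t$. Let $\hat U=\E[U|Y^{t-1}]$ and $S=\Cov(Y_t|Y^{t-1})$. The Kalman update is $e^+=e-\Lambda(U-\hat U+Z)$ for some matrix $\Lambda$. Put $\Psi=\Lambda^\top\Theta\Lambda$.

\emph{Step 1: linear variations.} Add $\epsilon v$ to $U$, where $v$ has entries in $\cE_t$, and keep all other maps fixed. The filter error $e^+$ changes by $-\epsilon\Lambda v$. Each later input differs by $O(\epsilon)$ from $G_s$ times the perturbed error, and by \eqref{eq:S} at time $s$ this deviation costs $O(\epsilon^2)$. By \eqref{eq:togo}, the cost is
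\[
\E\big[\lambda\|U+\epsilon v\|^2+\|e^+-\epsilon\Lambda v\|_\Theta^2\big]+\text{constant}+O(\epsilon^2).
\]
Optimality gives
\begin{equation}\label{eq:orth}
\lambda U-\Lambda^\top\Theta e^+\perp\cE_t.
\end{equation}
Since $e^+\perp Y_t$, we have $\E[e^+U^\top]=-\E[e^+Z^\top]=\Lambda N$. So \eqref{eq:orth} gives $\lambda\E[UU^\top]=\Psi N$. This matrix is symmetric, hence $\Psi$ and $N$ commute. In suitable orthonormal channel coordinates,
\[
N=\diag(n_j),\qquad\E[UU^\top]=\diag(p_j),\qquad\Psi=\diag(\lambda p_j/n_j).
\]

\emph{Step 2: pulses.} Let $\alpha=a^\top\omega\in\cE_t$ have unit variance, and put $\tilde\alpha=\alpha-\E[\alpha|Y^{t-1}]$. At $(\omega,\xi)=(a,0)$ each signal equals its correlation with $\alpha$. In particular $Z_t$ and all later noises vanish, and the cost from time $t$ on is $\lambda\|\E[U\alpha]\|^2+\|\E[e^+\alpha]\|^2_\Theta$.

Choose $\xi$ so that at $(a,\xi)$ the input at time $t$ is a given vector $u$, all later inputs vanish, and all estimates from time $t$ on are exact. The cost from time $t$ on is then $\lambda\|u\|^2$. In the metric $(\Cov Y^t)^{-1}$, the outputs at $(a,\xi)$ have squared norm
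\[
1-\E\tilde\alpha^2+\|u-\E[\hat U\alpha]\|^2_{S^{-1}}.
\]
If this exceeds $1$, a statistic $\beta$ as in Lemma~\ref{lem:pulse} exists. Take $u$ along the $i$th axis, with the sign that makes the cross term nonnegative. Since $(S^{-1})_{ii}\ge1/S_{ii}$, it suffices that $\|u\|^2>S_{ii}\E\tilde\alpha^2$. By Lemma~\ref{lem:pulse} and homogeneity,
\begin{equation}\label{eq:pulse}
\lambda\|\E[U\alpha]\|^2+\|\E[e^+\alpha]\|^2_\Theta\le\lambda S_{ii}\,\E\tilde\alpha^2\qquad\text{for all }i\text{ and all }\alpha\in\cE_t.
\end{equation}

\emph{Step 3: the channel.} Take for $\alpha$ the $j$th entry of $U$. By Step 1 the left side of \eqref{eq:pulse} is $\lambda p_j(p_j+n_j)$. Thus
\[
p_j(p_j+n_j)\le S_{ii}(S_{jj}-n_j),\qquad\text{while}\qquad S_{jj}\le p_j+n_j.
\]
The case $i=j$ forces $S_{jj}=p_j+n_j$ for every $j$. Hence $\hat U=0$ and $S=\diag(p_j+n_j)$. Put $\theta=\lambda\min_iS_{ii}$. The remaining cases give $\lambda S_{jj}=\theta$ whenever $p_j>0$. This is \eqref{eq:W}.

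\emph{Step 4: the source.} The vector $\lambda U-\Lambda^\top\Theta(e-\Lambda U)$ is orthogonal to $\cE_t$ by \eqref{eq:orth}. It is orthogonal to $Y^{t-1}$ because $\hat U=0$. Its entries lie in the sum of these two spaces, so it vanishes. Therefore $U=Ge$ with $(\lambda I+\Psi)G=\Lambda^\top\Theta$, which is \eqref{eq:S}.

The rows of $G$ with $p_j=0$ vanish, and $\lambda+\Psi_{jj}=\theta/n_j$ for the others. Consequently
\[
\Theta-M=G^\top(\lambda I+\Psi)G=\theta G^\top N^{-1}G=\theta(\Sigma^{-1}-\Pi^{-1}),
\]
so the two expressions for $\Gamma$ in \eqref{eq:R} agree. Taking $\alpha=x^\top\Pi^{-1}X_t$ in \eqref{eq:pulse} gives $x^\top Mx\le\theta x^\top\Pi^{-1}x$, that is, $\Gamma\succeq0$. When $x$ is the $j$th column of $\Pi G^\top$, $\tilde\alpha$ is the $j$th entry of $U$ and both sides equal $\theta p_j$. Thus $\Gamma\Pi G^\top=0$. Since $\Pi-\Sigma=\Pi G^\top S^{-1}G\Pi$, we get \eqref{eq:R}.
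\end{proof}

\subsection{Sufficient Conditions}
The multipliers $\theta$ may vary in time, so a scalar entropy does not telescope. We use a matrix version of the representation of entropy by estimation errors \cite{GSV}.

Let $X$ be a nondegenerate Gaussian vector and $\cF$ a $\sigma$-field with $I(X;\cF)<\infty$. For $P\succ0$, let $\mathsf E_P(s)$ be the error covariance of the conditional mean of $X$ given $\cF$ and $X+s^{-1/2}\zeta$, where $\zeta\sim\cN(0,P)$ is independent of everything else. Define
\[
\cH_P(X|\cF)=\int_0^\infty\Big(\mathsf E_P(s)-\frac P{1+s}\Big)ds .
\]
If $X$ is conditionally Gaussian with constant covariance $P'$, this equals
\begin{equation}\label{eq:FK}
P^{1/2}\log(P^{-1/2}P'P^{-1/2})P^{1/2},
\end{equation}
the relative operator entropy of Fujii and Kamei \cite{FK}.

\begin{lemma}\label{lem:H}
The integral converges absolutely, and the following hold.
\begin{enumerate}
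\item $\cH_P(X|\cF)\preceq\E\Cov(X|\cF)-P$.
\item If $W\sim\cN(0,V)$ is independent of $(X,\cF)$ and $AX+W$ is nondegenerate, then
\[
\cH_{APA^\top+V}(AX+W|\cF)\succeq A\,\cH_P(X|\cF)A^\top.
\]
\item If $(\Pi,\Theta,G)$ is balanced, $\cF\subset\cF'$, $K'\succeq0$ and $I(X;\cF'|\cF)\le C(K')$, then
\[
\tr M\cH_\Pi(X|\cF)-\tr\Theta\cH_\Sigma(X|\cF')-\lambda\tr(K'-K)\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

Consider any innovation code, with cost $J$. Compare it with a scheme as in Definition~\ref{def:bound}, with cost $J'$ and $\cF_t=\sigma(B^t)$. Put
\[
\phi_t=\tr M_t\cH_{\Pi_t}(X_t|\cF_{t-1}),\qquad\Delta_t=\phi_t-\tr\Theta_t\cH_{\Sigma_t}(X_t|\cF_t)-\lambda\tr(K_t'-K_t),
\]
and $\phi_{T+1}=0$. Since $Q_t$ and $M_{t+1}$ are positive semidefinite, parts 1 and 2 of the lemma give
\[
\tr\Theta_t\cH_{\Sigma_t}(X_t|\cF_t)\le\E\|X_t-\hat X_t\|^2_{Q_t}-\tr Q_t\Sigma_t+\phi_{t+1}.
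\]
Summing over $t$,
\begin{equation}\label{eq:comp}
J-J'\le\sum_t\Delta_t-\phi_1 .
\end{equation}
This remains valid if the competing scheme starts from a different nondegenerate Gaussian law for $X_1$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Property 2 implies 1 because every code obeys the bound. Property 1 implies 3 by Lemma~\ref{lem:nec}. Under property 3, each $\Delta_t\le0$ by Lemma~\ref{lem:H}, and $\phi_1=0$ by \eqref{eq:FK}. So \eqref{eq:comp} gives property 2.
\end{proof}

\subsection{Long Horizons}
Theorem~\ref{thm:finite} gives a strict improvement on each horizon, but that improvement might be $o(n)$. We now exclude this.

\begin{lemma}\label{lem:bd}
Let Assumption~\ref{ass} hold and $n\ge m$. Some best linear code is an innovation code. Its triples lie in a compact subset $\mathcal K$ of $\{\Pi\succ0,\ \Theta\succeq0\}$. The transition matrix of the noise-free recursion \eqref{eq:rec} over $s$ uses has norm at most $b\tau^s$. Here $\mathcal K$ and $\tau<1$ do not depend on $n$.
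\end{lemma}

\begin{proof}
See Appendix B.
\end{proof}

\begin{theorem}\label{thm:improve}
Let Assumption~\ref{ass} hold. For every $\epsilon>0$ there is $\delta>0$ such that, for large $n$, $J_n^{lin}\ge J^{na}+3\ell\epsilon$ implies $J_n^{opt}\le J_n^{lin}-\delta$.
\end{theorem}

\begin{proof}
\emph{Step 1: many triples are unbalanced.} On the segment from $\Pi_*$ to $\Sigma_*$ choose $\Pi_*=P_0^*\succeq\dots\succeq P_\ell^*=\Sigma_*$ with $\frac12\log(\det P^*_{j-1}/\det P^*_j)=C(K_*)$. Start the source with covariance $\Pi_*$, and observe it through Gaussian test channels whose error covariances run through the $P_j^*$ in each period. With $K_t'=K_*$, this scheme costs $nJ^{na}$.

Apply \eqref{eq:comp} to this scheme and to the code of Lemma~\ref{lem:bd}. By \eqref{eq:FK}, $\Delta_t$ is a continuous function $\Delta$ of the position $j$ of $t$ in its period and of the triple at time $t$. It is bounded on $\{1,\dots,\ell\}\times\mathcal K$, and so is $\phi_1$. By Lemma~\ref{lem:H}, $\Delta\le0$ at balanced triples. The hypothesis gives $\sum_t\Delta_t\ge3\ell\epsilon n-b$. So for large $n$, at least $n/b$ times $t$ belong to the compact set
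\[
\mathcal K_\epsilon=\{\Delta\ge\epsilon\}\subset\{1,\dots,\ell\}\times\mathcal K,
\]
which contains no balanced triple.

\emph{Step 2: finitely many modifications suffice.} Fix a triple in $\mathcal K_\epsilon$. Consider the one-use problem with source $e\sim\cN(0,\Pi)$ and weight $\Theta$. By Theorem~\ref{thm:finite}, some code is strictly better than $U=Ge$. It may be taken of the form
\begin{equation}\label{eq:mod}
U=Ge+f(e),\qquad e^+=e-\Lambda Y-g(Y),
\end{equation}
with $f$ and $g$ bounded and Lipschitz. To see this, take the conditional mean as decoder and approximate it in $L^2$. The decoder is then Lipschitz, so the encoder can be approximated in $L^2$ as well.

Let $\gamma(x)$ be the change that \eqref{eq:mod} causes in $\E[\lambda\|U\|^2+\|e^+\|_\Theta^2\mid e=x]$. For fixed $(f,g)$, the mean of $\gamma$ under $\cN(0,\Pi)$ is continuous in the triple. By compactness there are $\delta_0>0$ and finitely many pairs $(f,g)$ such that, at each point of $\mathcal K_\epsilon$, one of them makes this mean at most $-\delta_0$. For all of them, uniformly on $\mathcal K$,
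\[
|\gamma(x)-\gamma(x')|\le b(1+\|x\|+\|x'\|)\|x-x'\|.
\]

\emph{Step 3: the gains add.} Among the times found in Step 1, select at least $n/(bL)$ which are at least $L$ apart. Use \eqref{eq:mod} at these times and \eqref{eq:rec} at the others. This is a valid code, since perfect feedback lets the encoder compute the decoder's error. By \eqref{eq:togo} and telescoping, the total cost changes by the sum of $\E\gamma(e_t)$ over the selected times.

Run the linear and the modified code on the same noises. Each modification adds the bounded term $-\Lambda f-g$ to the error, and this term then evolves by the noise-free recursion. By Lemma~\ref{lem:bd}, at a selected time the modified error is within $b\tau^L$ of the Gaussian error of the linear code. Thus $\E\gamma(e_t)\le-\delta_0+b\tau^L$. Fix $L$ so large that this is at most $-\delta_0/2$. The cost per period falls by at least $\delta_0/(2bL)$.
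\end{proof}

\section{Realization of the Nonanticipative RDF}\label{sec:real}

Suppose that source and channel are matched by a chain $(P_j)$. Choose channel coordinates with $N=\diag(n_i)$ and $K_*=\diag(p_i)$, ordered so that $1+p_i/n_i=e^{2c_i}$ on the active modes. For each $j$ choose a matrix $R_j$ with
\[
R_jP_{j-1}R_j^\top=I,\qquad R_jP_jR_j^\top=\diag(e^{-2c_1},e^{-2c_2},\dots,1,\dots,1).
\]
At the $j$th use of each period, the encoder sends $\sqrt{p_i}\,(R_je_t)_i$ on the $i$th active mode. The decoder is the Kalman filter.

If the error covariance is $P_{j-1}$ before this use, then the input covariance is $K_*$ and the error covariance becomes $P_j$. Started from $\Pi_*$, the code costs exactly $J^{na}$ per period. It actually starts from $V\preceq\Pi_*$. The covariance recursion is monotone, so its distortion is at most $\tr\Sigma_*$ and its power per use is at most $\tr K_*$.

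\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the matched case the construction gives $J_n^{lin}\le J^{na}$, and Lemma~\ref{lem:gap} gives $J_n^{opt}\ge J^{na}-b/\sqrt n$. In the unmatched case Theorem~\ref{thm:rigid} gives $\liminf J_n^{opt}>J^{na}$. Since $J_n^{lin}\ge J_n^{opt}$, Theorem~\ref{thm:improve} gives the second gap.
\end{proof}

In particular, under the average power constraint $\tr K_*$, the distortion $\tr\Sigma_*$ at which the nonanticipative RDF equals capacity can be approached if and only if source and channel are matched. We now make this condition explicit.

\begin{proposition}\label{prop:horn}
\begin{enumerate}
\item Source and channel are matched if and only if $\mathbf c$ has at most $m$ entries and there are $\ell$ real symmetric $m\times m$ matrices, each with spectrum $\mathbf c$, whose sum has spectrum $\mathbf r$. Here both lists are padded with zeros.
\item If $\mathbf c$ has one entry, they are matched if and only if $\operatorname{rank}(\Pi_*-\Sigma_*)\le\ell$.
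\end{enumerate}
\end{proposition}

\begin{proof}
1) Given a chain, the matrices $H_j=P_j^{-1/2}P_{j-1}^{1/2}$ have singular values $e^{\mathbf c}$, and $H_\ell\cdots H_1$ has singular values $e^{\mathbf r}$. Conversely, suppose such $H_j$ are given. Multiply $H_1$ on the right by an orthogonal matrix so that $H=H_\ell\cdots H_1$ satisfies $H^\top H=\Pi_*^{1/2}\Sigma_*^{-1}\Pi_*^{1/2}$. Then
\[
P_j^{-1}=\Pi_*^{-1/2}(H_j\cdots H_1)^\top(H_j\cdots H_1)\Pi_*^{-1/2}
\]
defines a chain. It remains to apply the following theorem, due to Klyachko \cite{Kly} for complex matrices and to Alekseev, Meinrenken and Woodward \cite{AMW} for real ones. There are real matrices with singular values $e^{\mathbf a_1},\dots,e^{\mathbf a_\ell}$ whose product has singular values $e^{\mathbf a}$ if and only if there are real symmetric matrices with spectra $\mathbf a_1,\dots,\mathbf a_\ell$ whose sum has spectrum $\mathbf a$.

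2) Each step adds a matrix of rank one to the inverse covariance, so the condition is necessary. For sufficiency we show by induction on $\ell$ that a chain joins any pair $P\succeq P'$ whose list $\rho(P,P')=(r_1,\dots,r_k)$ has $k\le\ell$ and sum $\ell c_1$. The case $\ell=0$ is trivial. Normalize $P=I$ and put $\Omega=P'^{-1}-I$. It suffices to find $v$ with
\[
\|v\|^2=e^{2c_1}-1,\qquad vv^\top\preceq\Omega,\qquad\operatorname{rank}(\Omega-vv^\top)\le\ell-1,
\]
and to take $P_1=(I+vv^\top)^{-1}$. If $k<\ell$, then $r_1>c_1$, and $v$ can be taken along a top eigenvector of $\Omega$. If $k=\ell$, then $r_1\ge c_1\ge r_k$. So some unit vector $z$ in the range of $\Omega$ has $z^\top\Omega z=e^{2c_1}-1$, and $v=\Omega^{1/2}z$ works.
\end{proof}

The spectra in part 1 are characterized by the trace identity, which holds automatically here, and by Horn's finite system of linear inequalities; see \cite{Fulton} for the work of Klyachko and of Knutson and Tao. The construction in part 2 combines the feedback scheme of Schalkwijk and Bluestein \cite{SB} with the rate equalization behind the geometric mean decomposition \cite{JHL}.

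\section{Examples}\label{sec:ex}

\emph{A scalar channel.} Let $d=1$. If $\ell\ge m$, the rank condition always holds. The optimal cost of every source satisfying Assumption~\ref{ass} is then the value of \eqref{eq:sdp}, at every price. If $\ell=1$, linear coding is optimal in the long run exactly when the nonanticipative RDF has at most one active mode.

\emph{Counting dimensions is not enough.} Let $A=aI_m$, $V=I_m$ and $N=I_d$, with $\lambda$ small enough that $K_*\ne0$. Averaging over rotations gives a minimizer of \eqref{eq:sdp} made of scalar matrices. So $\mathbf r$ has $m$ equal entries and $\mathbf c$ has $d$ equal entries. Matching means that some $\ell$ orthogonal projections of rank $d$ in $\mathbb R^m$ sum to a multiple of the identity; such a family is called a tight fusion frame \cite{CFMWZ}.

Take $m=3$ and $d=2$. For $\ell=3$ the coordinate planes work. For $\ell=2$ the two planes share a line, so the sum has eigenvalue $2$ and trace $4$, and is not scalar. No code realizes the nonanticipative RDF in this case, although four channel dimensions are available for three source dimensions.

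\emph{The realization of \cite{CSA}.} In the notation of \cite[Section VI]{CSA}, subchannel $i$ has noise variance $q_i$ and receives power $q_i(\lambda_{t,i}/\delta_{t,i}-1)$. By \eqref{eq:W}, that design can be optimal for a price on total power only if $q_i\lambda_{t,i}/\delta_{t,i}$ is the same for all active $i$.

\emph{Imperfect feedback.} Let source and channel be scalar, with all $A_t\ne0$. Let feedback be absent, or let $F_t=Y_t+Z_t'$ with $Z'_t$ of positive variance. Suppose that a linear code transmits at least twice, first at times $s<t$. If it is optimal, Theorem~\ref{thm:finite} shows that $U_t$ is a nonzero multiple of $e_t$. But $e_t$ is a combination of source variables and $Z_s$, with a nonzero coefficient on $Z_s$, and no such variable lies in $\cE_t$. Hence no linear code that transmits more than once is optimal, however small the feedback noise is.

\section{Conclusion}
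For a stationary Gauss--Markov source and a Gaussian channel with perfect feedback, three properties coincide: the nonanticipative RDF is realizable with zero delay, linear coding is optimal, and Horn's inequalities hold. On a finite horizon, linear optimality is equivalent to attaining the nonanticipative bound for every Gaussian source and every linear feedback. The gap $\delta$ comes from a compactness argument and may be very small; we do not find the optimal code in the unmatched case. Long horizons with imperfect feedback, singular process noise or a singular weight are not covered.

\appendices

\section{Proof of Lemma~\ref{lem:H}}
Estimate $X-\E[X|\cF]$ by $s/(1+s)$ times its noisy observation. This gives
\begin{equation}\label{eq:lin}
\mathsf E_P(s)-\frac P{1+s}\preceq\frac{\E\Cov(X|\cF)-P}{(1+s)^2}.
\end{equation}
For any $\xi$ with finite second moments and independent standard Gaussian $\zeta_0$, the derivative in $s$ of $I(\xi;\sqrt s\,\xi+\zeta_0)$ is half the minimum mean square error \cite{GSV}. Apply this conditionally on $\cF$ to $\xi=P^{-1/2}X$. With $m$ the dimension of $X$,
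\[
\int_0^{s_0}\tr P^{-1}\Big(\mathsf E_P(s)-\frac P{1+s}\Big)ds=2h(X+s_0^{-1/2}\zeta|\cF)-\log\det(2\pi eP)+m\log\frac{s_0}{1+s_0}.
\]
As $s_0\to\infty$, $I(X+s_0^{-1/2}\zeta;\cF)\to I(X;\cF)$, by data processing and lower semicontinuity. Since $X$ is Gaussian, the conditional entropies converge too. Hence
\begin{equation}\label{eq:ent}
\tr P^{-1}\cH_P(X|\cF)=2h(X|\cF)-\log\det(2\pi eP).
\end{equation}
The difference of the two sides of \eqref{eq:lin} is positive semidefinite, and its trace against $P^{-1}$ has a finite integral. This gives absolute convergence. Integrating \eqref{eq:lin} gives part 1.

For part 2, let $\zeta'\sim\cN(0,V)$ be independent of everything else. The observation $AX+W+s^{-1/2}(A\zeta+\zeta')$ is a function of the pair $(X+s^{-1/2}\zeta,\,W+s^{-1/2}\zeta')$. Given this pair and $\cF$, the error covariance of $AX+W$ is $A\mathsf E_P(s)A^\top+V/(1+s)$. Subtract $(APA^\top+V)/(1+s)$ and integrate.

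For part 3, note that $\Sigma\preceq\Pi$ and $\cF\subset\cF'$. So at each $s$ the error covariance in $\cH_\Sigma(X|\cF')$ is at most that in $\cH_\Pi(X|\cF)$. Since $\Gamma\succeq0$ and $\tr\Gamma\Sigma=\tr\Gamma\Pi$,
\[
\tr\Gamma\cH_\Sigma(X|\cF')\le\tr\Gamma\cH_\Pi(X|\cF).
\]
Now use \eqref{eq:R}, \eqref{eq:ent} and $\log(\det\Pi/\det\Sigma)=2C(K)$:
\[
\tr M\cH_\Pi(X|\cF)-\tr\Theta\cH_\Sigma(X|\cF')\le2\theta\big(I(X;\cF'|\cF)-C(K)\big)\le2\theta\big(C(K')-C(K)\big).
\]
By concavity of $C$ and \eqref{eq:W}, the last term is at most $\theta\tr S^{-1}(K'-K)\le\lambda\tr(K'-K)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:bd}}
\emph{Innovation form.} In a best linear code write $U_t=G_te_t+U_t'$ with $U_t'\perp e_t$. Then
\[
\Sigma_t\succeq(\Pi_t^{-1}+G_t^\top N^{-1}G_t)^{-1},\qquad\E\|U_t\|^2\ge\tr G_t\Pi_tG_t^\top .
\]
By induction, the innovation code with the gains $G_t$ has no larger covariances or powers. So it is also a best linear code.

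\emph{A resetting code.} There is a recursion of the form \eqref{eq:rec}, with other gains, whose error after $m$ periods does not depend on the initial error. In each period let $v$ be a unit vector in the subspace containing the contribution of the initial error, if that subspace is nonzero. Send $v^\top e$ on one channel coordinate and choose $\Lambda G=vv^\top$. The dimension of the subspace then drops by one. Concatenate such blocks, padded with fewer than $m$ idle periods. For every $L\ge m$ we get a code of $L$ periods with cost at most $b(L+\tr\Pi)$ from initial covariance $\Pi$, and with final covariance at most $bI$.

\emph{An exchange argument.} Let $\Pi_{(k)}$ and $M_{(k)}$ be the matrices at the first use of period $k$, for $1\le k\le n+1$. Thus $\Pi_{(1)}=V$ and $M_{(n+1)}=0$. For $k'-k\ge m$, let $\Xi$ be the cost of periods $k,\dots,k'-1$ plus $\tr M_{(k')}\Pi_{(k')}$. Replace these periods by the resetting code and keep the later gains. Optimality among linear codes and \eqref{eq:togo} give
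\begin{equation}\label{eq:exch}
\Xi\le b\big(k'-k+\tr\Pi_{(k)}+\tr M_{(k')}\big).
\end{equation}
On the other hand, \eqref{eq:togo} and $\Pi_{(k)}\succeq V$ give $\Xi\ge\sum_{i=k}^{k'}\tr M_{(i)}V$. Also, $\tr\Pi_{(i+1)}$ is at most $b$ times one plus the distortion of period $i$. With $a_i=\tr\Pi_{(i)}+\tr M_{(i)}$, we obtain
\[
\sum_{i=k}^{k'}a_i\le b\big(k'-k+\tr\Pi_{(k)}+\tr M_{(k')}\big).
\]
Fix $i_0$, and let $E_j$ be the sum of $a_i$ over $1\le i\le n+1$ with $|i-i_0|\le j$. For $j\ge m$, apply the last inequality to this window. Each boundary term either is included in $E_j-E_{j-1}$ or equals $\tr V$ or $0$. So $E_j\le b(j+E_j-E_{j-1})$ for some $b>1$, that is,
\[
E_{j-1}\le(1-1/b)E_j+j .
\]
Since $E_j$ is eventually constant, iteration gives $a_{i_0}\le E_{m-1}\le\sum_{i\ge0}(1-1/b)^i(m+i)$.

\emph{Compactness.} By \eqref{eq:exch}, the cost of each period is now bounded, and hence so is $\tr K_t$. Within a period $\Pi_t$ decreases, and each use satisfies $\Sigma_t\succeq\Pi_t/(1+\|N^{-1}\|\tr K_t)$. Thus $I/b\preceq\Pi_t\preceq bI$. It follows that $G_t$ and $\Lambda_t$ are bounded. So are $\Theta_t$ and $M_t$, by at most $\ell$ steps of the backward recursion.

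\emph{Stability.} Along the noise-free recursion, let $w_k=\|e\|^2_{M_{(k)}}$ at the start of period $k$, and let $z_k$ be the error at its end. Then $w_k\ge\|z_k\|^2+w_{k+1}$ and $w_{k+1}\le b\|z_k\|^2$. So $w_k$ decays geometrically at a uniform rate, and $\|z_k\|^2\le w_k$ does too. The one-step transition matrices are bounded, which covers the times within a period. \hfill$\square$

\end{document}
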